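\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheoremstyle{running}{\bigskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2})\ \thmname{#1}}
\theoremstyle{running}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}

\begin{document}

\begin{center}
{\Large A Short Proof of the Maximality of the Causal Kernel $K_{3/2}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The causal kernels describe those localizations of the massive scalar boson which come from a conserved covariant probability current. Castrigiano proved that $|K|\le K_{3/2}$ for every causal kernel $K$, and that the inequality is strict off the diagonal unless $K=K_{3/2}$. His proof passes through the unitary representations of $SL(2,\mathbb C)$. Here the full theorem is obtained from the inequalities of Cauchy--Schwarz and Jensen alone. The proof is self-contained and takes about one page. The method extends to every spatial dimension $d\ge2$, where the maximal kernel is $K_{d/2}$.
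\end{abstract}

\section{Introduction}

The Newton--Wigner localization of a massive scalar boson conflicts with causality. A remedy is to ask that the position probability density be the zeroth component of a conserved covariant current. Gerlach, Gromes and Petzold \cite{GGP67} found that the momentum space kernel of such a density has the form
\begin{equation}\label{K}
K(k,p)=\frac{\epsilon(k)+\epsilon(p)}{2\sqrt{\epsilon(k)\epsilon(p)}}\;g\big(\epsilon(k)\epsilon(p)-kp\big),\qquad k,p\in\R^3,
\end{equation}
where $\epsilon(p)=\sqrt{m^2+|p|^2}$ and $m>0$ is the mass. The density is nonnegative when $K$ is positive definite. Castrigiano \cite{C24} showed that the resulting positive operator valued localizations obey the causality condition, and named these $K$ the causal kernels. They have since been used to localize the boson on Cauchy surfaces and on achronal sets \cite{DM24,CDM}.

The main theorem of \cite{C24} singles out the causal kernel $K_{3/2}$, which belongs to $g(t)=\big(2m^2/(m^2+t)\big)^{3/2}$. It states that
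\[
|K|\le K_{3/2}\quad\text{for every causal kernel }K,
\]
and that $|K(k,p)|<K_{3/2}(k,p)$ whenever $k\ne p$ and $K\ne K_{3/2}$. The later paper \cite{C25} quotes the bound, and we know of no proof other than the original one.

That proof ends with a short iteration, which replaces the constant in an estimate $|K|\le C\,K_{3/2}$ by its square root. Nearly all of the work is spent on showing that some finite $C$ exists. It requires the decomposition of representations of $SL(2,\mathbb C)$ into irreducible ones and an asymptotic analysis which excludes the supplementary series.

We show that this work can be omitted. Write $K=K_{3/2}\,h$, where $h$ is a function of the variable $t$ of $g$, and let $m=1$. The trivial estimate $|K(0,p)|\le1$ gives $|h(t)|\le t$. A necessary condition from \cite{C24}, rederived below, bounds $h(t)^2$ by an average of $h$. Our observation is that the same average of the identity function is at most $2t$. Jensen's inequality then turns $|h(t)|\le t$ into
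\[
|h(t)|^N\le Nt\qquad\text{for }N=1,2,4,8,\dots,
\]
and this forces $|h|\le1$.

The article is arranged as follows. Section \ref{CK} fixes the notation and records what is owed to earlier work. Sections \ref{NC} and \ref{MAX} contain the whole proof of the theorem. Section \ref{DIM} treats other spatial dimensions, and section \ref{D} adds some comments. The known fact that $K_{3/2}$ is itself causal is not needed for the inequalities. For completeness it is verified in appendix \ref{A}.

\section{Causal kernels}\label{CK}

Rescaling the momenta reduces any mass to $m=1$, which we assume from now on. Put $\mathfrak k\cdot\mathfrak p:=\epsilon(k)\epsilon(p)-kp$. The Cauchy--Schwarz inequality for the vectors $(1,k)$ and $(1,p)$ of $\R^4$ shows that
\begin{equation}\label{OFF}
\mathfrak k\cdot\mathfrak p\ge1,\quad\text{with equality only for }k=p.
\end{equation}

A \textbf{causal kernel} is a kernel \eqref{K} with $g:[1,\infty[\,\to\R$ continuous and $g(1)=1$, which is positive definite. This means that $\sum_{i,j}\overline{c_i}\,c_jK(p_i,p_j)\ge0$ for all finite families of points $p_i\in\R^3$ and numbers $c_i\in\mathbb C$. Note that $K$ is continuous and symmetric, with $K(p,p)=1$.

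For $r>0$ let $K_r$ be the kernel \eqref{K} belonging to
\[
g_r(t):=\Big(\frac2{1+t}\Big)^r.
\]
Given a causal kernel $K$, we set $h:=g/g_{3/2}$. Then $h$ is continuous, $h(1)=1$, and
\begin{equation}\label{H}
K(k,p)=K_{3/2}(k,p)\,h(\mathfrak k\cdot\mathfrak p),\qquad K_{3/2}(k,p)>0.
\end{equation}

\subsection{Known results}

None of the following is assumed in our proofs. The list serves to assign credit.
\begin{itemize}
\item[(a)] The kernels $K_r$ with $r\ge3/2$ are causal. This goes back to \cite{GGP67} and to Henning and Wolf \cite{HW71}.
\item[(b)] Theorem (\ref{MT}) below is due to Castrigiano \cite[sec.\,16]{C24}. Three ideas are taken from there: the necessary condition NC, which is Lemma (\ref{L})(b) in other variables; the plan of iterating NC; and the spreading of the equality $h=1$ in the proof of strictness.
\item[(c)] Bounding high powers of a quantity and then taking roots is a standard device, often called the power trick.
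\end{itemize}
The new step is the induction \eqref{J}. It lets the iteration start from the trivial bound, before $h$ is known to be bounded.

\section{Two necessary conditions}\label{NC}

We test positive definiteness on the origin together with a sphere of constant energy.

\begin{Lem}\label{L}
Let $K$ be a causal kernel. For every $t>1$,
\begin{itemize}
\item[\emph{(a)}] $|h(t)|\le t$,
\item[\emph{(b)}] $\displaystyle h(t)^2\le\frac t{t-1}\int_1^t h(2y^2-1)\,\frac{\mathrm dy}{y^2}$.
\end{itemize}
\end{Lem}

\begin{proof}
On the sphere $S:=\{p:\epsilon(p)=t\}$ the function $K(0,\cdot)$ has a constant value $a$, and
\[
a^2=\frac{(1+t)^2}{4t}\,g(t)^2=\frac{2}{t(1+t)}\,h(t)^2 .
\]
Let $p_1,\dots,p_n\in S$, and let $c_1,\dots,c_n\ge0$ have sum $1$. Positive definiteness at the points $0,p_1,\dots,p_n$ with the coefficients $-a,c_1,\dots,c_n$ gives the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
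a^2\le\sum_{i,j=1}^n c_ic_jK(p_i,p_j).
\end{equation}

(a) For $n=1$ this reads $a^2\le1$. Hence $h(t)^2\le t(1+t)/2\le t^2$.

(b) The sums in \eqref{CS} include the Riemann sums for the mean of the continuous function $K$ over $S\times S$. So $a^2$ is at most that mean. For $k,p\in S$ one has $K(k,p)=g\big(t^2-(t^2-1)x\big)$, where $x$ is the cosine of the angle between $k$ and $p$. As $x$ is uniformly distributed on $[-1,1]$,
\[
a^2\le\frac12\int_{-1}^1g\big(t^2-(t^2-1)x\big)\dd x=\frac2{t^2-1}\int_1^t g(2y^2-1)\,y\dd y,
\]
by the substitution $2y^2-1=t^2-(t^2-1)x$. Now insert $g(2y^2-1)=y^{-3}h(2y^2-1)$ and multiply by $t(1+t)/2$.
\end{proof}

\section{The maximal causal kernel}\label{MAX}

\begin{The}\label{MT}
Every causal kernel $K$ satisfies $|K|\le K_{3/2}$. If $K\ne K_{3/2}$, then $|K(k,p)|<K_{3/2}(k,p)$ for all $k\ne p$.
\end{The}

\begin{proof}
By \eqref{OFF} and \eqref{H} we must show that $|h|\le1$, and that $|h(t)|=1$ for some $t>1$ implies $h\equiv1$. For $t>1$ the measure
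\[
\mathrm d\mu_t(y):=\frac t{t-1}\,\frac{\mathrm dy}{y^2}\quad\text{on }[1,t]
\]
occurring in (\ref{L})(b) satisfies $\int\mathrm d\mu_t=1$ and $\int y^2\dd\mu_t=t$.

(a) \emph{The bound.} We claim that for $N=1,2,4,8,\dots$
\begin{equation}\label{P}
|h(t)|^N\le Nt\quad\text{for all }t\ge1.
\end{equation}
At $t=1$ this is clear, and for $N=1$ it is (\ref{L})(a). Suppose it holds for $N$, and let $t>1$. By (\ref{L})(b) and Jensen's inequality,
\begin{equation}\label{J}
|h(t)|^{2N}\le\int|h(2y^2-1)|^N\dd\mu_t(y)\le N\int 2y^2\dd\mu_t(y)=2Nt .
\end{equation}
This proves \eqref{P}. Taking $N$th roots and letting $N\to\infty$ gives $|h|\le1$.

(b) \emph{Strictness.} Let $|h(t)|=1$ for some $t>1$. By (\ref{L})(b) the $\mu_t$-mean of $h(2y^2-1)$ is at least $1$. Since $h$ is continuous and $h\le1$, it follows that $h=1$ on $[1,2t^2-1]$. So the argument can be repeated with $2t^2-1$ in place of $t$. The successive endpoints tend to infinity, because $(2t^2-1)-1\ge4(t-1)$. Hence $h\equiv1$.
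\end{proof}

\section{Causal kernels for other spatial dimensions}\label{DIM}

This section is not needed for (\ref{MT}). It shows that the exponent $3/2$ is half the spatial dimension. The definitions of section \ref{CK} make sense on $\R^d$. The case $d=1$ is settled in \cite[sec.\,12]{C24}, with maximal kernel $K_{1/2}$, so let $d\ge2$.

Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^d$. For $|\xi||\eta|<1$ put
\[
\Pi(\xi,\eta):=\frac{1-|\xi|^2|\eta|^2}{\big(1-2\xi\eta+|\xi|^2|\eta|^2\big)^{d/2}} .
\]
For $|\omega|=1$ this is the Poisson kernel $\Pi(\xi,\omega)=(1-|\xi|^2)\,|\xi-\omega|^{-d}$. We use two classical facts \cite[ch.\,1]{ABR}. The function $\Pi(\cdot,\omega)$ is harmonic in the open unit ball. Every $f$ harmonic near the closed unit ball obeys Poisson's formula
\begin{equation}\label{PF}
f(\xi)=\int f(\omega)\,\Pi(\xi,\omega)\dd\sigma(\omega),\qquad|\xi|<1.
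\end{equation}

\begin{The}\label{DT}
Let $d\ge2$. Every causal kernel $K$ on $\R^d$ satisfies $|K|\le K_{d/2}$. If $K\ne K_{d/2}$, the inequality is strict for all $k\ne p$.
\end{The}

\begin{proof}
Now put $h:=g/g_{d/2}$. Fix $t>1$ and a unit vector $e$, and set $z:=\frac{t-1}{t+1}$ and $s(\omega):=t^2-(t^2-1)\,e\omega$. For $|\omega|=1$ one has $1+s(\omega)=\frac12(1+t)^2|ze-\omega|^2$. Hence, with $a$ as in the proof of (\ref{L}),
\[
a^2=\frac{g(t)^2}{1-z^2},\qquad g_{d/2}\big(s(\omega)\big)=\frac{g_{d/2}(t)^2}{|ze-\omega|^{d}} .
\]
As before, \eqref{CS} yields $a^2\le1$ and $a^2\le\int g\circ s\dd\sigma$. Thus $|h(t)|\le t^{d/2}$ and
\begin{equation}\label{NCD}
h(t)^2\le\int h\big(s(\omega)\big)\dd\nu_t(\omega),\qquad \mathrm d\nu_t(\omega):=\Pi(ze,\omega)\dd\sigma(\omega).
\end{equation}
Apply \eqref{PF} to the constant $1$ and to the affine function $s$. It shows that $\nu_t$ is a probability measure with $\int s\dd\nu_t=s(ze)=2t-1$.

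Suppose $|h(t)|\le Ct^r$ for all $t\ge1$, where $C,r\ge1$. Since $1\le s\le2t^2$ on the sphere, \eqref{NCD} gives
\[
h(t)^2\le C\,(2t^2)^{r-1}\,2t=2^rC\,t^{2r-1}.
\]
So the exponent $r$ may be lowered by $1/2$ at the cost of changing $C$. After $d-2$ such steps we have $|h(t)|\le Ct$ for some $C\ge1$. The induction \eqref{J}, with $\nu_t$ for $\mu_t$ and $s(\omega)$ for $2y^2-1$, now gives $|h(t)|^N\le CNt$ for $N=1,2,4,\dots$. Hence $|h|\le1$.

Finally, $\nu_t$ has a positive density and $s$ maps the sphere onto $[1,2t^2-1]$. So part (b) of the proof of (\ref{MT}) applies unchanged.
\end{proof}

By appendix \ref{A} the bound $K_{d/2}$ is itself a causal kernel on $\R^d$.

\section{Discussion}\label{D}

The proof of (\ref{MT}) uses positive definiteness only on sets consisting of the origin and one sphere around it. The theorem therefore holds for every kernel \eqref{K}, with $g$ real, continuous and normalized, which passes this weaker test. In particular one need not know that $g(\mathfrak k\cdot\mathfrak p)$ is a positive definite kernel, which is the point where representation theory enters \cite{C24}.

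The theorem contains the result of \cite[sec.\,13]{C24} that $K_r$ is not positive definite for $0<r<3/2$, since then $g_r(t)>g_{3/2}(t)$ for $t>1$. On the other hand, the harmonic analysis in \cite{C24} also describes all normalized continuous Lorentz invariant positive definite kernels. That description is of independent interest and is not recovered here.

\appendix

\section{The maximal kernel is causal}\label{A}

For $d=3$ the following lemma is known from \cite{GGP67,HW71}. The two identities in its proof are those of Henning and Wolf, as reported in \cite[sec.\,13]{C24}.

\begin{Lem}
$K_{d/2}$ is positive definite on $\R^d$ for $d\ge2$.
\end{Lem}

\begin{proof}
The points $\xi:=k/(1+\epsilon(k))$ and $\eta:=p/(1+\epsilon(p))$ lie in the open unit ball. Put $c:=\frac12(1+\epsilon(k))(1+\epsilon(p))$. From $|\xi|^2=\frac{\epsilon(k)-1}{\epsilon(k)+1}$ and its analogue for $\eta$ one gets
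\[
\epsilon(k)+\epsilon(p)=c\,\big(1-|\xi|^2|\eta|^2\big),\qquad 1+\mathfrak k\cdot\mathfrak p=c\,\big(1-2\xi\eta+|\xi|^2|\eta|^2\big).
\]
Therefore
\[
K_{d/2}(k,p)=u(k)\,u(p)\,\Pi(\xi,\eta),\qquad u(p):=\epsilon(p)^{-1/2}\Big(\frac2{1+\epsilon(p)}\Big)^{d/2-1}.
\]
The function $\Pi(\cdot,\eta)$ is harmonic near the closed unit ball. Indeed, it equals $1$ for $\eta=0$, and otherwise $\Pi(\xi,\eta)=\Pi(|\eta|\xi,\eta/|\eta|)$. By \eqref{PF} and the symmetry of $\Pi$,
\[
\Pi(\xi,\eta)=\int\Pi(\xi,\omega)\,\Pi(\eta,\omega)\dd\sigma(\omega).
\]
So $K_{d/2}(k,p)$ is the inner product of $u(k)\Pi(\xi,\cdot)$ and $u(p)\Pi(\eta,\cdot)$ in $L^2(\sigma)$, and hence is positive definite.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey: \emph{Harmonic Function Theory}, 2nd ed., Springer, New York 2001.

\bibitem{C24} D.P.L. Castrigiano: Causal localizations of the massive scalar boson. Lett. Math. Phys. \textbf{114} (2024). Section numbers refer to the arXiv version of July 2023.

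\bibitem{C25} D.P.L. Castrigiano: Localization of the massive scalar boson on achronal hyperplanes, derivation of Lorentz contraction. J. Math. Phys. \textbf{66}, 072301 (2025). arXiv:2501.10995.

\bibitem{CDM} D.P.L. Castrigiano, C. De Rosa, V. Moretti: Achronal localization and representation of the causal logic from a conserved current, application to the massive scalar boson. arXiv:2501.12699.

\bibitem{DM24} C. De Rosa, V. Moretti: Quantum particle localization observables on Cauchy surfaces of Minkowski spacetime and their causal properties. arXiv:2402.13894.

\bibitem{GGP67} B. Gerlach, D. Gromes, J. Petzold: Konstruktion definiter Ausdr\"ucke f\"ur die Teilchendichte des Klein-Gordon-Feldes. Z. Phys. \textbf{204} (1967).

\bibitem{HW71} J.J. Henning, W. Wolf: Positive definite particle densities for the positive frequency solutions of the Klein Gordon equation with arbitrary mass. Z. Phys. \textbf{242} (1971).

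\end{thebibliography}

\end{document}
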